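\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp spherical extension in $\F_q^{2m}$ by reduction to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Q$ be a nondegenerate quadratic form in $2m$ variables over a finite
field of odd order. Pham and Xue recently proved, using automorphic forms
over function fields, that the spheres $S_j=\{Q=j\}$ with $j\ne0$ satisfy
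the $L^2\to L^r$ extension estimate in the sharp range $r\ge2(m+1)/m$.
We give a short elementary proof of their theorem, including the endpoint,
with the explicit bound $R_{S_j}^*(2\to r)\le5$. An average over the
orthogonal group reduces the problem to the $L^4$ estimate for a circle
in the plane.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Background and main results}

Let $\F=\F_q$ be a finite field of odd order, and let $\chi$ be a
nontrivial additive character of $\F$. For $m\ge1$, equip $V=\F^{2m}$
with a nondegenerate quadratic form $Q$, and let $B$ be the symmetric
bilinear form with $B(x,x)=Q(x)$. For $t\in\F$, put
\[
 S_t=\{x\in V:Q(x)=t\}.
\]
The letter $j$ always denotes a nonzero element of $\F$, and $d\sigma_j$
is the uniform probability measure on the sphere $S_j$. Norms for which
no measure is indicated are taken with counting measure. For
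$g:V\to\C$ and $f:S_j\to\C$, set
\[
 \widehat g(\xi)=\sum_{x\in V}g(x)\chi(-B(x,\xi)),
 \qquad
 (f\,d\sigma_j)^\vee(x)=\frac1{|S_j|}\sum_{\xi\in S_j}f(\xi)\chi(B(x,\xi)).
\]
Denote by $R_{S_j}^*(2\to r)$ the least constant $R$ for which
\[
 \|(f\,d\sigma_j)^\vee\|_r\le R\,\|f\|_{L^2(S_j,d\sigma_j)}
\]
holds for all $f$. The adjoint of the extension operator is
$g\mapsto\widehat g|_{S_j}$, so this is also the least constant in
\begin{equation}\label{eq:restriction}
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}\le R\,\|g\|_{r'},
 \qquad \frac1r+\frac1{r'}=1.
\end{equation}
Using the dot product in place of $B$ only permutes the values of
$(f\,d\sigma_j)^\vee$, and so leaves the constant unchanged.

The problem of bounding such constants independently of $q$ goes back to
Mockenhaupt and Tao~\cite{MT}. For spheres in dimension $d$, Iosevich and
Koh~\cite{IK} obtained the Stein--Tomas exponent $2(d+1)/(d-1)$, as well as
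the sharp exponent $4$ for $d=2$. The exponent $2(d+2)/d$ was conjectured
for all even $d$. Pham and Xue proved it first for $d=4$ over prime
fields~\cite{PX4}, and then in general~\cite[Theorem~1.1]{PX}.
Their proof passes through norm bounds for the incidence matrices of
shifted spheres. These bounds use the Weil representation, Hecke operators
over $\F_q(X)$, and Drinfeld's proof of the Ramanujan conjecture for
$\mathrm{GL}_2$, with a separate argument in characteristic three.
We know of no other proof in the literature.
Our purpose is to prove their theorem by elementary means, in the
following form.

\begin{theorem}\label{thm:main}
For all odd $q$, all $m\ge1$, all nondegenerate $Q$ on $\F_q^{2m}$, and all
$j\ne0$,
\[
 R_{S_j}^*(2\to r)\le5,\qquad \frac{2(m+1)}m\le r\le\infty.
\]
For fixed $m$ and $r<2(m+1)/m$, the constant $R_{S_j}^*(2\to r)$ tends to
infinity with $q$.
\end{theorem}

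The same argument yields a localized estimate.

\begin{corollary}\label{cor:local}
For every $F\subseteq V$ and every $f:S_j\to\C$,
\[
 \|(f\,d\sigma_j)^\vee\|_{L^2(F)}^2
 \le8\left(1+\frac{|F|}{q^{m-1}}\right)^{1/2}\|f\|_{L^2(S_j,d\sigma_j)}^2.
\]
\end{corollary}

This recovers the middle bound of \cite[Theorem~7.1]{PX}, which is the
estimate behind the pinned distance exponent $m+1/3$ in that paper.

\subsection{Main ideas}

\paragraph{The sphere as an average of cylinders.}
Let $W$ be a totally isotropic subspace of dimension $m-1$. Then
$W^\perp/W$ is a nondegenerate plane, and $S_j\cap W^\perp$ is a cylinder
over a circle in that plane. The orthogonal group is transitive on $S_j$,
so $d\sigma_j$ is the average of the uniform measures on the rotated
cylinders. For a single cylinder, the restriction problem splits exactly
into planar problems, one for each coset of $W^\perp$. The planar
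functions are obtained by summing $g$ along $W$.

\paragraph{Two second moments.}
The circle estimate involves the $L^{4/3}$ norms of these planar
functions, and H\"older's inequality leads to their $L^1$ and $L^2$
norms. Both are controlled on average by one fact: a random rotation of
$W^\perp$ contains a given nonzero vector with probability at most
$2q^{1-m}$. We apply it in physical space for the $L^1$ norms and in
frequency space for the $L^2$ norms. This handles the large values
of $g$, and Plancherel handles the small ones.

\paragraph{Relation to earlier work.}
The closest earlier argument is the extraction theorem of Pham, Shen, and
Xue~\cite{PSX}. They average over the same subspaces $W$ and pass to
$W^\perp/W$, in order to find one large planar set whose distances occur
in a given subset of $V$. For indicator functions, our
bound~\eqref{eq:moment-two} is, up to constants, the collision estimate in
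the proof of \cite[Lemma~2.5]{PSX}. Pairs in a common coset of $W^\perp$
are counted in the refinement of that method by Pham, Shen, Tran, and
Xue~\cite{PSTX}. What we add is the exact identity of
Lemma~\ref{lem:identity}, which transfers the restriction norm itself to
the plane, and the deduction of the endpoint from it. The planar estimate
is that of~\cite{IK}, and the sharpness example is the one in~\cite{PX}.
Proofs of both are included.

Section~\ref{sec:prelim} contains the point counts and the planar
estimate. The identity is proved in Section~\ref{sec:identity}, and
Theorem~\ref{thm:main} in Section~\ref{sec:sharp}.
Section~\ref{sec:local}, which is not needed for the theorem, proves
Corollary~\ref{cor:local} and reduces the localized extension conjecture
of~\cite{PX} to dimension two.

\subsection*{Scope of the results}

The hypotheses are exactly those of \cite[Theorem~1.1]{PX}. One argument
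covers both Witt types and all odd characteristics. Apart from Plancherel's
identity and H\"older's inequality, the only results used without proof
are the textbook facts in Lemma~\ref{lem:witt}. In particular, no estimate
for Gauss or Kloosterman sums is needed.

\section{Geometric and Fourier preliminaries}\label{sec:prelim}

\subsection{Quadratic forms and point counts}

Write $\mathrm O(Q)$ for the group of linear automorphisms of $V$ that
preserve $Q$. The first part of the next lemma is the classification of
quadratic forms over $\F$, and the second is Witt's extension theorem for
one-dimensional subspaces; see \cite[Chapter~IV, \S1]{Serre}.

\begin{lemma}\label{lem:witt}
\textup{(i)} There are linear coordinates
$(a,b,z)\in\F^{m-1}\times\F^{m-1}\times\F^2$ on $V$ in which
\[
 Q(a,b,z)=2\,a\cdot b+P(z),
\]
where $P$ is either $z_1z_2$ or the norm form of $\F_{q^2}$ over $\F_q$.

\textup{(ii)} Any two nonzero vectors with the same value of $Q$ lie in
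the same orbit of $\mathrm O(Q)$.
\end{lemma}

We fix these coordinates, with the convention $\F^0=\{0\}$ when $m=1$.
If $B_P$ is the bilinear form of $P$, then
\begin{equation}\label{eq:pairing}
 B\bigl((a,b,z),(\alpha,\beta,\zeta)\bigr)
 =a\cdot\beta+b\cdot\alpha+B_P(z,\zeta).
\end{equation}
Put $W=\{(a,0,0):a\in\F^{m-1}\}$, so that $W^\perp$ is the subspace
$b=0$. The planar level sets $C_t=\{z\in\F^2:P(z)=t\}$ satisfy
\begin{equation}\label{eq:circle-size}
 |C_j|\in\{q-1,q+1\},\qquad |C_0|\in\{2q-1,1\},
\end{equation}
the two values corresponding to the two choices of $P$.
From now on, $\theta$ is a uniformly random element of $\mathrm O(Q)$,
and $\Pr$ and $\E$ refer to $\theta$.

\begin{lemma}\label{lem:count}
One has $\frac23q^{2m-1}\le|S_j|\le\frac43q^{2m-1}$. Moreover,
\begin{equation}\label{eq:probability}
 \Pr(v\in\theta W^\perp)\le2q^{1-m}\qquad\text{for every }v\in V\setminus\{0\}.
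\end{equation}
\end{lemma}

\begin{proof}
For any $t\in\F$, the set $S_t$ has $q^{m-1}|C_t|$ points with $b=0$.
It has $(q^{m-1}-1)q^m$ points with $b\ne0$, because each choice of
$b\ne0$ and $z$ leaves one nontrivial linear equation for $a$. By
\eqref{eq:circle-size}, $|S_j|=q^{2m-1}\pm q^{m-1}$, which gives the first
assertion.

The bound \eqref{eq:probability} is trivial for $m=1$. For $m\ge2$, put
$t=Q(v)$. By Lemma~\ref{lem:witt}(ii), the vector $\theta^{-1}v$ is
uniformly distributed on $S_t\setminus\{0\}$. This set has at most $2q^m$
points in $W^\perp$ and exactly $(q^{m-1}-1)q^m$ points outside it.
The probability is therefore at most $2/(q^{m-1}+1)$.
\end{proof}

Plancherel's identity reads $\|\widehat g\|_2^2=q^{2m}\|g\|_2^2$. With the
lower bound for $|S_j|$, it gives
\begin{equation}\label{eq:plancherel}
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2\le\frac32\,q\,\|g\|_2^2.
\end{equation}

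\subsection{The circle estimate}

On $\F^2$, we define the Fourier transform and the extension operator as
before, using $B_P$. Let $d\mu_j$ be the uniform probability measure
on $C_j$.

\begin{lemma}\label{lem:circle}
For every $h:\F^2\to\C$,
\[
 \|\widehat h\|_{L^2(C_j,d\mu_j)}^2\le3\|h\|_{4/3}^2.
\]
\end{lemma}

\begin{proof}
A line $\zeta_0+\F w$ meets $C_j$ in at most two points. Otherwise the
polynomial $P(\zeta_0+Xw)-j$, of degree at most two, would be zero. Then
$P(w)=B_P(\zeta_0,w)=0$, so $\zeta_0\in w^\perp=\F w$ and
$j=P(\zeta_0)=0$, a contradiction.

If $v\ne0$ and $\zeta,v-\zeta\in C_j$, then $\zeta$ lies on the line
$2B_P(\zeta,v)=P(v)$. Thus, for $f$ supported on $C_j$ and $v\ne0$, the sum
$(f*f)(v)=\sum_\zeta f(\zeta)f(v-\zeta)$ has at most two nonzero terms.
Cauchy--Schwarz gives $\sum_{v\ne0}|(f*f)(v)|^2\le2\|f\|_2^4$ and
$|(f*f)(0)|^2\le\|f\|_2^4$. By Plancherel and $|C_j|\ge2q/3$,
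\[
 \|(f\,d\mu_j)^\vee\|_4^4
 =\frac{q^2}{|C_j|^4}\|f*f\|_2^2
 \le\frac{3q^2}{|C_j|^2}\|f\|_{L^2(C_j,d\mu_j)}^4
 \le9\|f\|_{L^2(C_j,d\mu_j)}^4.
\]
The extension operator therefore has $L^2\to L^4$ norm at most $\sqrt3$,
and the lemma follows by duality.
\end{proof}

\section{An averaging identity and reduction to the plane}
\label{sec:identity}

For $g:V\to\C$, $\theta\in\mathrm O(Q)$, and $b\in\F^{m-1}$, define a
function on $\F^2$ by
\[
 g_{\theta,b}(z)=\sum_{a\in\F^{m-1}}g\bigl(\theta(a,b,z)\bigr).
\]

\begin{lemma}\label{lem:identity}
For every $\theta\in\mathrm O(Q)$ and $\zeta\in\F^2$,
\begin{equation}\label{eq:fiber}
 \sum_b|\widehat{g_{\theta,b}}(\zeta)|^2
 =q^{1-m}\sum_{\alpha\in\F^{m-1}}
   \bigl|\widehat g\bigl(\theta(\alpha,0,\zeta)\bigr)\bigr|^2.
\end{equation}
Consequently,
\begin{equation}\label{eq:identity}
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2
 =\E\sum_b\|\widehat{g_{\theta,b}}\|_{L^2(C_j,d\mu_j)}^2.
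\end{equation}
\end{lemma}

\begin{proof}
Substitute $x=\theta(a,b,z)$ in the definition of $\widehat g$. Since
$\theta$ preserves $B$, formula \eqref{eq:pairing} gives
\[
 \widehat g\bigl(\theta(\alpha,0,\zeta)\bigr)
 =\sum_{a,b,z}g\bigl(\theta(a,b,z)\bigr)\chi\bigl(-b\cdot\alpha-B_P(z,\zeta)\bigr)
 =\sum_b\chi(-b\cdot\alpha)\,\widehat{g_{\theta,b}}(\zeta).
\]
Plancherel on $\F^{m-1}$ now proves \eqref{eq:fiber}.

If $\zeta\in C_j$, then $(\alpha,0,\zeta)\in S_j$ for every $\alpha$, and
$\theta(\alpha,0,\zeta)$ is uniformly distributed on $S_j$ by
Lemma~\ref{lem:witt}(ii). Hence, the right side of \eqref{eq:fiber} has
expectation $\|\widehat g\|_{L^2(S_j,d\sigma_j)}^2$. Averaging over
$\zeta\in C_j$ proves \eqref{eq:identity}.
\end{proof}

\section{Second moments and the sharp extension estimate}\label{sec:sharp}

\subsection{Two second moments}

\begin{lemma}\label{lem:moments}
For every $g:V\to\C$,
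\begin{align}
 \E\sum_b\|g_{\theta,b}\|_1^2&\le\|g\|_2^2+2q^{1-m}\|g\|_1^2,
 \label{eq:moment-one}\\
 \E\sum_b\|g_{\theta,b}\|_2^2&\le2\|g\|_2^2+q^{-m-1}\|g\|_1^2.
 \label{eq:moment-two}
\end{align}
\end{lemma}

\begin{proof}
As $b$ varies, the sets $\{\theta(a,b,z):a\in\F^{m-1},\,z\in\F^2\}$ run
through the cosets of $\theta W^\perp$. The norm $\|g_{\theta,b}\|_1$ is at
most the sum of $|g|$ over the corresponding coset, so
\[
 \sum_b\|g_{\theta,b}\|_1^2
 \le\sum_{x,y\in V}|g(x)|\,|g(y)|\,\1_{\theta W^\perp}(x-y).
\]
The terms with $x=y$ contribute $\|g\|_2^2$. Taking expectations and
applying \eqref{eq:probability} to the other terms proves
\eqref{eq:moment-one}.

Next, sum \eqref{eq:fiber} over all $\zeta\in\F^2$. By Plancherel in the
plane,
\[
 \sum_b\|g_{\theta,b}\|_2^2
 =q^{-m-1}\sum_{\xi\in V}|\widehat g(\xi)|^2\,\1_{\theta W^\perp}(\xi).
\]
The frequency $\xi=0$ contributes at most $q^{-m-1}\|g\|_1^2$. By
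\eqref{eq:probability}, the expected contribution of the others is at most
$2q^{-2m}\|\widehat g\|_2^2=2\|g\|_2^2$. This proves \eqref{eq:moment-two}.
\end{proof}

We apply the two bounds to two different functions. This freedom gives the
endpoint without a dyadic decomposition.

\begin{proposition}\label{prop:product}
Let $g:V\to\C$ and $\phi,\psi:V\to[0,\infty)$ satisfy $|g|^2\le\phi\psi$.
Then
\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2
 \le3\bigl(\|\phi\|_2^2+2q^{1-m}\|\phi\|_1^2\bigr)^{1/2}
     \bigl(2\|\psi\|_2^2+q^{-m-1}\|\psi\|_1^2\bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Cauchy--Schwarz in $a$ gives
$|g_{\theta,b}|^2\le\phi_{\theta,b}\,\psi_{\theta,b}$ pointwise. By
H\"older's inequality with exponents $3/2$ and $3$,
\[
 \|g_{\theta,b}\|_{4/3}^2
 \le\Bigl(\sum_z\phi_{\theta,b}(z)^{2/3}\psi_{\theta,b}(z)^{2/3}\Bigr)^{3/2}
 \le\|\phi_{\theta,b}\|_1\|\psi_{\theta,b}\|_2.
\]
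Combining this with \eqref{eq:identity}, Lemma~\ref{lem:circle}, and
Cauchy--Schwarz in $(\theta,b)$, we obtain
\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2
 \le3\,\E\sum_b\|g_{\theta,b}\|_{4/3}^2
 \le3\Bigl(\E\sum_b\|\phi_{\theta,b}\|_1^2\Bigr)^{1/2}
     \Bigl(\E\sum_b\|\psi_{\theta,b}\|_2^2\Bigr)^{1/2}.
\]
Now apply \eqref{eq:moment-one} to $\phi$ and \eqref{eq:moment-two} to
$\psi$.
\end{proof}

\subsection{The endpoint and its sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\|\cdot\|_r$ is nonincreasing in $r$, it suffices for the upper
bound to prove \eqref{eq:restriction} with $R=5$ and $r=2(m+1)/m$. The
conjugate exponent is $s=2(m+1)/(m+2)$. Put $\lambda=q^{-(m+2)/2}$, and
note that
\[
 \frac43\le s<2,\qquad
 \lambda^{-s}=q^{m+1},\qquad
 \lambda^{2-s}=q^{-1},\qquad
 \lambda^{2-3s/2}=q^{(m-1)/2}.
\]
Normalize $\|g\|_s=1$, so that $|g|\le1$, and write
\[
 \Omega=\{x:|g(x)|>\lambda\},\qquad g_1=g\1_\Omega,\qquad g_0=g-g_1.
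\]

The small values satisfy $\|g_0\|_2^2\le\lambda^{2-s}\|g\|_s^s=q^{-1}$.
Hence, \eqref{eq:plancherel} gives
$\|\widehat{g_0}\|_{L^2(S_j,d\sigma_j)}^2\le3/2$.

For the large values, factor $|g_1|^2=\phi\psi$ with
\[
 \phi=|g|^{2-s/2}\1_\Omega,\qquad \psi=|g|^{s/2}\1_\Omega.
\]
Since $|g|\le1$ and $s<2$, we have $\phi\le\psi$, and so
$\|\phi\|_2\le\|\psi\|_2\le1$. Cauchy--Schwarz and Chebyshev's inequality
give $\|\psi\|_1^2\le|\Omega|\le\lambda^{-s}=q^{m+1}$. Finally,
$2-3s/2\le0$, so
\[
 \|\phi\|_1=\sum_{x\in\Omega}|g(x)|^{2-3s/2}|g(x)|^s
 \le\lambda^{2-3s/2}=q^{(m-1)/2}.
\]
Each of the two expressions in parentheses in
Proposition~\ref{prop:product} is therefore at most $3$, and
$\|\widehat{g_1}\|_{L^2(S_j,d\sigma_j)}^2\le9$. We conclude that
\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}\le3+\sqrt{3/2}<5.
\]

For sharpness, fix $\zeta_0\in C_j$ and let $f$ be the indicator of
$(0,0,\zeta_0)+W\subseteq S_j$. By \eqref{eq:pairing} and orthogonality of
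characters, $|(f\,d\sigma_j)^\vee|=q^{m-1}|S_j|^{-1}\1_{W^\perp}$. Also,
$\|f\|_{L^2(S_j,d\sigma_j)}^2=q^{m-1}|S_j|^{-1}$ and $|W^\perp|=q^{m+1}$.
Lemma~\ref{lem:count} then gives
\[
 R_{S_j}^*(2\to r)\ge q^{(m+1)/r}\left(\frac{q^{m-1}}{|S_j|}\right)^{1/2}
 \ge\frac{\sqrt3}2\,q^{(m+1)/r-m/2}.
\]
The last exponent is positive when $r<2(m+1)/m$.
\end{proof}

\section{Localized extension estimates}\label{sec:local}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
By duality, it is enough to show that
\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2
 \le8\bigl(1+q^{1-m}|F|\bigr)^{1/2}\|g\|_2^2
\]
for $g$ supported on $F$. If $|F|>q^{m+1}$, this follows from
\eqref{eq:plancherel}. Otherwise, take $\phi=\psi=|g|$ in
Proposition~\ref{prop:product} and use $\|g\|_1^2\le|F|\,\|g\|_2^2$.
This gives the bound with the constant $3\sqrt6<8$.
\end{proof}

Pham and Xue \cite[Conjecture~7.2]{PX} predict a stronger bound over prime
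fields. In an equivalent form, their conjecture says that, for fixed $m$
and $\varepsilon>0$ and all sufficiently large primes $q$,
\begin{equation}\label{eq:conjecture}
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2
 \le q^\varepsilon\min\bigl\{1+q^{-m}|\operatorname{supp}g|,\,q\bigr\}\|g\|_2^2
\end{equation}
for all $Q$, $j$, and $g$. We do not prove this conjecture, but
identity~\eqref{eq:identity} reduces it to the plane.

\begin{proposition}\label{prop:transfer}
Suppose that $\|\widehat h\|_{L^2(C_j,d\mu_j)}^2\le A\|h\|_2^2$ for every
$h:\F^2\to\C$ supported on at most $q$ points. Then, for every
$g:V\to\C$,
\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2
 \le5A\bigl(\|g\|_2^2+q^{-m}\|g\|_1^2\bigr).
\]
In particular, the case $m=1$ of the conjecture implies it for every $m$.
\end{proposition}

\begin{proof}
We use a decomposition familiar from sparse recovery~\cite{CRT}. Given any
$h:\F^2\to\C$, order the points of $\F^2$ by decreasing $|h|$, and let
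$h_1,\ldots,h_q$ be the restrictions of $h$ to consecutive blocks of $q$
points. Then $\|h_{k+1}\|_2\le q^{-1/2}\|h_k\|_1$ for $1\le k<q$, so
\[
 \|\widehat h\|_{L^2(C_j,d\mu_j)}^2
 \le A\Bigl(\sum_k\|h_k\|_2\Bigr)^2
 \le2A\bigl(\|h\|_2^2+q^{-1}\|h\|_1^2\bigr).
\]
Insert this into \eqref{eq:identity} and apply Lemma~\ref{lem:moments}.
The stated inequality follows, with the constant $2(2+q^{-1})A\le5A$.

If the conjecture holds for $m=1$, we may take $A=2q^{\varepsilon/2}$ for
large primes $q$. The bound
$\|g\|_1^2\le|\operatorname{supp}g|\,\|g\|_2^2$ and
\eqref{eq:plancherel} then give \eqref{eq:conjecture} once
$q^{\varepsilon/2}\ge10$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CRT}
E. J. Cand\`es, J. K. Romberg, and T. Tao,
\emph{Stable signal recovery from incomplete and inaccurate measurements},
Comm. Pure Appl. Math. \textbf{59} (2006), 1207--1223.

\bibitem{IK}
A. Iosevich and D. Koh,
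\emph{Extension theorems for the Fourier transform associated with
nondegenerate quadratic surfaces in vector spaces over finite fields},
Illinois J. Math. \textbf{52} (2008), 611--628.

\bibitem{MT}
G. Mockenhaupt and T. Tao,
\emph{Restriction and Kakeya phenomena for finite fields},
Duke Math. J. \textbf{121} (2004), 35--74.

\bibitem{PSTX}
T. Pham, C.-Y. Shen, D. T. Tran, and B. Xue,
\emph{Quadratic distances in even dimensions over prime fields},
arXiv:2610.01795 (2026).

\bibitem{PSX}
T. Pham, C.-Y. Shen, and B. Xue,
\emph{On Erd\H{o}s--Falconer distance problem in even dimensions},
arXiv:2607.17324 (2026).

\bibitem{PX4}
T. Pham and B. Xue,
\emph{On the finite field spherical restriction conjecture in four
dimensions: the sharp endpoint and applications},
arXiv:2606.03627 (2026).

\bibitem{PX}
T. Pham and B. Xue,
\emph{Sharp spherical extension theorem in $\F_q^{2m}$ and applications},
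arXiv:2609.39876 (2026).

\bibitem{Serre}
J.-P. Serre,
\emph{A Course in Arithmetic},
Graduate Texts in Mathematics 7, Springer, New York, 1973.

\end{thebibliography}

\end{document}
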